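\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Perfect power ratios in syndetic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B25, 05D10}

\begin{abstract}
We prove that, for every $k\in\N$, a set of positive integers with bounded gaps contains a pair $\{n,na^k\}$ with $a\geq 2$, that is, both ends of a geometric progression of any prescribed length. In fact, it contains arbitrarily long chains whose successive ratios are perfect $k$-th powers, and we can arrange either that these ratios are nearly equal or that each divides the next. Such a set also contains multiplicative cubes of every dimension whose edges are $k$-th powers, and arbitrarily long harmonic progressions.
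\end{abstract}

\maketitle

\section{Introduction}

Call a set $S\subseteq\N$ \textit{syndetic} if there is an $L\in\N$ for which
\begin{align}\label{eq:syndetic}
S\cap\{n,n+1,\ldots,n+L-1\}\neq\emptyset\qquad\text{for every $n\in\N$.}
\end{align}
By van der Waerden's theorem, such a set contains arbitrarily long arithmetic progressions. Beiglb\"ock, Bergelson, Hindman, and Strauss \cite{BBHS} asked whether it must also contain arbitrarily long geometric progressions $n,na,\ldots,na^k$. A first requirement is that it contain the two ends
\begin{align}\label{eq:pair}
\{n,na^k\}\qquad\text{with $n,a\in\N$ and $a\geq2$.}
\end{align}
For $k=1$, a theorem of Erd\H{o}s \cite{Erd} finds such a pair in every set of positive lower density. For $k\geq2$, the squarefree numbers show that density is not enough.

Glasscock, Koutsogiannis, and Richter \cite{GKR} found long geometric progressions in the return time sets of a residual set of points in any minimal system. For arbitrary syndetic sets, they singled out the case $k=2$ of \eqref{eq:pair} as the most basic open question \cite[Question 9.4]{GKR}. Patil \cite{Pat} obtained \eqref{eq:pair} when $k=L=2$; see also Nathanson \cite{Nat}. For general $k$ and $L$, Patil obtained ratios of the form $a^kb$ with $b\equiv1\Mod a$.

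Our main result gives \eqref{eq:pair} for all $k$ and $L$, together with two approximations to a geometric progression of any length.

\begin{theorem}\label{thm:chain}
Let $S\subseteq\N$ be syndetic, let $k,\ell\in\N$, and let $\epsilon>0$. Then there are elements $n_0<n_1<\cdots<n_\ell$ of $S$ such that every ratio $r_i:=n_i/n_{i-1}$ is the $k$-th power of an integer. Moreover, we may impose whichever one of the following conditions we choose:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\max_i r_i\leq(1+\epsilon)\min_i r_i$;
\item $r_1\mid r_2\mid\cdots\mid r_\ell$.
\end{enumerate}
\end{theorem}

When $\epsilon<1$, a chain satisfying both (a) and (b) is a geometric progression. We cannot impose the two conditions together, and the question of \cite{BBHS} remains open, even for three terms.

The pair \eqref{eq:pair} also extends to any number of dimensions.

\begin{theorem}\label{thm:cube}
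Let $S\subseteq\N$ be syndetic, and let $k,\ell\in\N$. Then there are $n\in\N$ and pairwise coprime integers $a_1,\ldots,a_\ell\geq2$ such that
\[
n\prod_{i\in I}a_i^k\in S\qquad\text{for every $I\subseteq\{1,\ldots,\ell\}$.}
\]
\end{theorem}

Brown and R\"odl \cite{BR} showed that partition regularity of a homogeneous system is preserved on passing to reciprocals. In particular, every finite coloring of $\N$ has long monochromatic harmonic progressions. This does not place one in a given syndetic set, because the pattern is not invariant under translation. The case $P(x)=x$ of our last result does so.

\begin{theorem}\label{thm:harmonic}
Let $S\subseteq\N$ be syndetic, let $\ell\in\N$, and let $P\in\Z[x]$ be non-constant with positive leading coefficient. Then there are $N,a,h\in\N$ such that
\[
\frac{N}{P(a)},\ \frac{N}{P(a+h)},\ \ldots,\ \frac{N}{P(a+\ell h)}
\]
are distinct elements of $S$.
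\end{theorem}

To prove the first two theorems, we construct a random chain, or a random cube, in which the law of each single element is almost invariant under $n\mapsto n+1$. A syndetic set then contains a positive proportion of some outcome. Underlying the construction is a family of heavily overlapping arithmetic progressions, translated by the Chinese remainder theorem so that each consists of multiples of its own difference. This device comes from the Erd\H{o}s--Selfridge problem on multiples of primes in an interval, which Green and Ruzsa \cite[Section 4]{GR} related to arithmetic Kakeya sets. Here the differences have to be values of a polynomial. We achieve this by an induction on leading coefficients, modelled on Bergelson's PET induction \cite{Ber}.

\medskip
\noindent\textit{Notation.}
We write $\N_0:=\N\cup\{0\}$ and $[R]:=\{1,\ldots,R\}$. Every random variable takes finitely many values, and we put
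\[
\dist(X,Y):=\sum_v|\Prob(X=v)-\Prob(Y=v)|.
\]
This quantity obeys the triangle inequality, and does not increase when the same map is applied to $X$ and $Y$. If $X$ and $Z$ are independent, then for any maps $f,g$ we have
\begin{align}\label{eq:fix}
\dist(f(X,Z),g(X,Z))\leq\max_z\dist(f(X,z),g(X,z)),
\end{align}
where $z$ runs over the values of $Z$. We refer to a use of \eqref{eq:fix} as \textit{fixing} $Z$.

\section{Averaging over distinct shifts}

For $D\geq0$, let $V_D$ be the group of polynomials in $\Z[x,y]$ of degree at most $D$ in $x$, and let $V_{-1}:=\{0\}$. Let $\tau$ be the ring automorphism of $\Z[x,y]$ given by
\[
(\tau F)(x,y):=F(x+y,y).
\]
If $F\in V_D$ and $w\in\N_0$, then $\tau^wF-F\in V_{D-1}$.

\begin{definition}[Scheme]
A \textit{scheme} $\Sigma=(W,T)$ consists of a finite non-empty set $W\subseteq\N_0$ and one polynomial $T_w\in\Z[x,y]$ for each $w\in W$.\footnote{It is essential that each shift $w$ carries only one translation $T_w$. This is what permits the use of the Chinese remainder theorem later.} It has \textit{step} $s\in\N$ if $W\subseteq s\N_0$, and it \textit{lies in} $V_D$ if every $T_w$ does. We write
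\[
\Sigma_wF:=\tau^wF+T_w,
\]
and let $\Sigma F$ be the random polynomial obtained by choosing $w\in W$ uniformly. The \textit{trivial scheme} has $W=\{0\}$ and $T_0=0$.
\end{definition}

If $\Sigma$ lies in $V_{D-1}$, then
\begin{align}\label{eq:coset}
\Sigma_w(cx^D+V_{D-1})\subseteq cx^D+V_{D-1}\qquad\text{for all $c\in\Z[y]$ and $w\in W$.}
\end{align}
New schemes are built by two operations.

\begin{definition}[Composition]
Let $\Sigma=(W,T)$ have step $s$, and let $\Sigma'=(W',T')$ have step $s'$, where $s\mid s'$ and $s'>\max W$. The sums $w+w'$ with $w\in W$ and $w'\in W'$ are then distinct. The \textit{composition} $\Sigma'\Sigma$ is the scheme on $W+W'$ which attaches $\tau^{w'}T_w+T'_{w'}$ to $w+w'$. Thus
\begin{align}\label{eq:compose}
(\Sigma'\Sigma)_{w+w'}F=\Sigma'_{w'}(\Sigma_wF).
\end{align}
It has step $s$, and it lies in $V_D$ if $\Sigma$ and $\Sigma'$ do.
\end{definition}

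The schemes in the next two lemmas may have any prescribed step. Whenever we compose, it is understood that the step of the later scheme has been chosen as this definition requires.

\begin{definition}[Twist]
Let $\Sigma=(W,T)$ lie in $V_{D-1}$, and let $G\in V_D$. The \textit{twist} $\Sigma^G$ is the scheme on $W$ which attaches $T_w+G-\tau^wG$ to $w$. It also lies in $V_{D-1}$, and
\begin{align}\label{eq:twist}
\Sigma^G_w(G+F)=G+\Sigma_wF.
\end{align}
\end{definition}

Our main tool is that one scheme can give almost the same law to any finite collection of polynomials.

\begin{lemma}[Merging]\label{lem:merge}
Let $\mathcal F\subseteq\Z[x,y]$ be finite, $s\in\N$, and $\eta>0$. Then there is a scheme $\Sigma$ of step $s$ such that
\[
\dist(\Sigma F,\Sigma F')\leq\eta\qquad\text{for all $F,F'\in\mathcal F$.}
\]
\end{lemma}

\begin{proof}
For a finitely supported signed measure $\sigma$ on $\Z[x,y]$, put $\|\sigma\|:=\sum_F|\sigma(F)|$, and let $\Sigma\sigma$ be the average over $w\in W$ of the images of $\sigma$ under the maps $\Sigma_w$. This operation is linear, preserves total mass, and does not increase the norm. By \eqref{eq:compose}, we have $(\Sigma'\Sigma)\sigma=\Sigma'(\Sigma\sigma)$. We first prove the following assertion by induction on $D\geq-1$.
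\begin{quote}
$(*)$ For all $s\in\N$ and $\eta>0$, and every finitely supported signed measure $\sigma$ on $V_D$ of total mass zero, some scheme $\Sigma$ of step $s$ lying in $V_D$ satisfies $\|\Sigma\sigma\|\leq\eta$.
\end{quote}
If $D=-1$, then $\sigma=0$ and the trivial scheme will do. Let $D\geq0$, and write $c(F)\in\Z[y]$ for the coefficient of $x^D$ in $F$.

We begin by spreading out this coefficient. Let $B$ be the set of polynomials $b_0+b_1y+\cdots+b_ey^e$ with all $b_i\in[H]$, where $e$ bounds the degrees of the $c(F)$ on the support of $\sigma$. If $H$ is large enough, then
\[
\sum_F|\sigma(F)|\cdot\frac{|(B+c(F))\,\triangle\,B|}{|B|}\leq\frac\eta2.
\]
Choose $W\subseteq s\N_0$ with $|W|=|B|$ and a bijection $w\mapsto\beta_w$ from $W$ to $B$. Let $\Sigma^{(0)}$ be the scheme with $T_w:=\beta_wx^D$, and put $\rho:=\Sigma^{(0)}\sigma$. Since $c(\Sigma^{(0)}_wF)=c(F)+\beta_w$ and $\sigma$ has total mass zero, the mass of $\rho$ on the coset $cx^D+V_{D-1}$ is
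\[
m(c):=\sum_F\sigma(F)\cdot\frac{1_{B+c(F)}(c)-1_B(c)}{|B|}.
\]
Hence $\sum_c|m(c)|\leq\eta/2$. Let $\rho_0:=\sum_cm(c)\delta_{cx^D}$. Then $\rho-\rho_0$ has mass zero on every coset, so that
\[
\rho=\rho_0+\rho_1+\cdots+\rho_J,\qquad\|\rho_0\|\leq\eta/2,
\]
where for each $j\in[J]$ the measure $\rho_j$ has total mass zero and is supported on a single coset $c_jx^D+V_{D-1}$.

We now treat $\rho_1,\ldots,\rho_J$ in turn, composing at each stage with one more scheme lying in $V_{D-1}$. By \eqref{eq:coset}, after $j-1$ stages the image of $\rho_j$ is still a measure of total mass zero on $c_jx^D+V_{D-1}$. Translate it by $-c_jx^D$, apply the induction hypothesis with $\eta/(2J)$ in place of $\eta$, and twist the resulting scheme by $c_jx^D$. By \eqref{eq:twist}, composing with this twist reduces the norm of the image of $\rho_j$ to at most $\eta/(2J)$, and later stages cannot increase it. After $J$ stages, the composite scheme $\Sigma$ satisfies
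\[
\|\Sigma\sigma\|\leq\frac\eta2+J\cdot\frac{\eta}{2J}=\eta,
\]
which proves $(*)$.

Finally, choose $D$ with $\mathcal F\subseteq V_D$, and treat the pairs $F,F'\in\mathcal F$ one at a time, starting from the trivial scheme. If $\Sigma$ is the scheme built so far, apply $(*)$ to $\Sigma(\delta_F-\delta_{F'})$ and compose. The bounds for earlier pairs persist. Since $\dist(\Sigma F,\Sigma F')=\|\Sigma(\delta_F-\delta_{F'})\|$, the last scheme is as required.
\end{proof}

For Theorem \ref{thm:harmonic} we need an exact variant. Given $K\in\N$, say that $\Sigma=(W,T)$ \textit{collapses} $F$ if $W$ can be partitioned into $K$-term arithmetic progressions, on each of which $w\mapsto\Sigma_wF$ is constant.

\begin{lemma}[Collapsing]\label{lem:collapse}
Let $K,s\in\N$ and $D\geq0$, and let $\mathcal F\subseteq V_D$ be finite. Then some scheme of step $s$ lying in $V_{D-1}$ collapses every $F\in\mathcal F$.
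\end{lemma}

\begin{proof}
By \eqref{eq:compose}, the composition $\Sigma'\Sigma$ collapses $F$ in each of two situations: when $\Sigma$ collapses $F$, and when $\Sigma'$ collapses $\Sigma_wF$ for every $w\in W$.

We use induction on $D$. If $D=0$, then $\tau$ fixes each $F\in\mathcal F$, and we take $W:=\{0,s,\ldots,(K-1)s\}$ with all $T_w:=0$. For $D\geq1$, split $\mathcal F$ into classes $\mathcal F_j\subseteq c_jx^D+V_{D-1}$, where $j\in[J]$, and start from the trivial scheme. Suppose $\Sigma=(W,T)$ lies in $V_{D-1}$ and collapses every member of the first $j-1$ classes. By \eqref{eq:coset}, the finite set
\[
\{\Sigma_wF-c_jx^D\,:\,F\in\mathcal F_j,\ w\in W\}
\]
is contained in $V_{D-1}$. The induction hypothesis gives a scheme lying in $V_{D-2}$ which collapses all its members. By \eqref{eq:twist}, the twist $\Sigma'$ of this scheme by $c_jx^D$ collapses every $\Sigma_wF$ with $F\in\mathcal F_j$. Hence $\Sigma'\Sigma$ lies in $V_{D-1}$ and collapses every member of the first $j$ classes. After $J$ such steps we are done.
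\end{proof}

\section{Preparation}

We now pass from polynomials to integers. Call $P\in\Z[x]$ \textit{admissible} if it is non-constant, its leading coefficient is positive, and no prime divides all of its values.

\begin{lemma}[Coprime values]\label{lem:coprime}
Let $P$ be admissible, and let $W\subseteq\N_0$ be finite. Then there is a $y_0\in\N$ such that, for infinitely many $x_0\in\N$, the integers $P(x_0+wy_0)$ with $w\in W$ are pairwise coprime and greater than $1$.
\end{lemma}

\begin{proof}
Take $y_0$ divisible by every prime $p\leq|W|\deg P$, and larger than the distance between any two complex roots of $P$. No two of the polynomials $P(x+wy_0)$ then share a root, so the product $\Delta$ of their pairwise resultants is a non-zero integer. A prime which divides two of the numbers $P(x_0+wy_0)$ must divide $\Delta$.

For each prime $p\mid\Delta$, some residue class of $x_0$ modulo $p$ makes all these numbers coprime to $p$. Indeed, if $p\mid y_0$, then any class on which $P$ does not vanish will do. Otherwise $p>|W|\deg P$. Since $P$ is non-zero modulo $p$, at most $|W|\deg P$ classes are excluded. We combine the chosen classes by the Chinese remainder theorem and take $x_0$ large.
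\end{proof}

\begin{lemma}[Realization of a scheme]\label{lem:realize}
Let $P$ be admissible, and let $\Sigma=(W,T)$ be a scheme. Then there are $x_0,y_0,z\in\N$ such that the integers
\[
x_w:=x_0+wy_0,\qquad t_w:=z+T_w(x_0,y_0)\qquad(w\in W)
\]
have the following properties:
\begin{enumerate}[label={\rm(\alph*)}]
\item the values $P(x_w)$ are pairwise coprime and greater than $1$;
\item each $t_w$ is a positive multiple of $P(x_w)$;
\item $t_w+F(x_w)=z+(\Sigma_wF)(x_0,y_0)$ for all $F\in\Z[x]$ and $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:coprime} gives (a). For (b), let $z$ be a large solution of the congruences $z\equiv-T_w(x_0,y_0)\Mod{P(x_w)}$, whose moduli are pairwise coprime. Part (c) is the definition of $\Sigma_wF$.
\end{proof}

The next lemma, which is used for Theorem \ref{thm:cube}, provides a random dilation that acts on each point of a given finite set almost as a random translation does.

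\begin{lemma}[Dilation by a random power]\label{lem:dilation}
Let $k,M\in\N$ and $\eta>0$, and let $\Lambda\subseteq\N$ be finite. Then there is a random pair $(m,q)$, where $m\in M\N$ and $q>1$ is a $k$-th power with $q\equiv1\Mod M$, such that
\[
\dist\bigl(q(m+\lambda),\,qm+\lambda\bigr)\leq\eta\qquad\text{for every $\lambda\in\Lambda$.}
\]
\end{lemma}

\begin{proof}
The polynomial $P(x):=(1+Mx)^k$ is admissible, and $P=1+MG$ for some $G\in\Z[x]$. Apply Lemma \ref{lem:merge} to $\{0\}\cup\{\lambda G:\lambda\in\Lambda\}$, and then Lemma \ref{lem:realize} to $P$ and the resulting scheme $\Sigma$. With $w\in W$ uniform, put
\[
q:=P(x_w),\qquad m:=Mt_w/P(x_w).
\]
Then $m\in M\N$ by Lemma \ref{lem:realize} (b), while part (c) gives
\begin{align*}
q(m+\lambda)&=\lambda+M\bigl(t_w+\lambda G(x_w)\bigr)=\lambda+Mz+M\cdot\bigl(\Sigma_w(\lambda G)\bigr)(x_0,y_0),\\
qm+\lambda&=\lambda+Mt_w=\lambda+Mz+M\cdot(\Sigma_w0)(x_0,y_0).
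\end{align*}
These are the images of $\Sigma(\lambda G)$ and $\Sigma0$ under one map, so their distance is at most $\eta$.
\end{proof}

Call a random positive integer $X$ \textit{$\eta$-flat} if $\dist(X,X+1)\leq\eta$.

\begin{lemma}[Flat variables meet syndetic sets]\label{lem:flat}
If $S$ satisfies \eqref{eq:syndetic} and $X$ is $L^{-2}$-flat, then $\Prob(X\in S)\geq1/(2L)$.
\end{lemma}

\begin{proof}
The triangle inequality gives $\dist(X,X+j)\leq jL^{-2}$. Hence, by \eqref{eq:syndetic},
\[
1\leq\sum_{j=0}^{L-1}\Prob(X+j\in S)\leq L\cdot\Prob(X\in S)+\frac12.\qedhere
\]
\end{proof}

\section{Flat chains and flat cubes}

Fix $k\in\N$, and put $U_w:=(x+wy)^k$ for $w\in\N_0$, so that $\tau^{w'}U_w=U_{w+w'}$. A \textit{$U$-product} is a finite product of these polynomials, with repetitions allowed. The greatest common divisor of two $U$-products is the $U$-product obtained by taking the smaller exponent of each $U_w$.

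We first build the chains, with polynomials in place of integers.

\begin{proposition}\label{prop:chain}
Let $R\in\N_0$ and $\eta>0$. There is a random tuple $(F,E_1,\ldots,E_R)$, where $F\in\Z[x,y]$ and each $E_j$ is a non-empty $U$-product, such that the following hold with $D_0:=1$ and $D_j:=E_1\cdots E_j$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\dist\bigl((F,D_j),(F+D_j,D_j)\bigr)\leq\eta$ for $0\leq j\leq R$;
\item for any two outcomes $(F,D_R)$ and $(\widetilde F,\widetilde D_R)$, the polynomial $\gcd(D_R,\widetilde D_R)$ divides $F-\widetilde F$ in $\Z[x,y]$.
\end{enumerate}
Moreover, we may impose whichever one of the following conditions we choose:
\begin{enumerate}[label={\rm(\alph*)}]
\item each $E_j$ is a single factor $U_w$;
\item $E_{j+1}\cdots E_R$ divides $E_j$ for every $j\in[R]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $R$. For $R=0$, let $F$ be uniform on an interval of at least $2/\eta$ integers.

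Suppose $(F,E_1,\ldots,E_R)$ has been constructed. In case (a), put $\Pi:=U_0$. In case (b), let $\Pi$ be $U_0$ times the product of all values of $D_R$. Choose $s\in\N$ larger than every $u$ for which $U_u$ occurs in $\Pi$ or in a value of $D_R$. Apply Lemma \ref{lem:merge}, with step $s$, to the set of all values of $\Pi F$ and $\Pi F+1$, and let $\Sigma=(W,T)$ be the resulting scheme. Choose $w\in W$ uniformly and independently of the old tuple, and define
\[
F':=\Sigma_w(\Pi F),\qquad E_1':=\tau^w\Pi,\qquad E'_{j+1}:=\tau^wE_j\quad(j\in[R]).
\]
The new tuple inherits (a). It also inherits (b), since $D_R$ divides $\Pi$ in that case.

For $0\leq j\leq R$, we have
\[
D'_{j+1}=\tau^w(\Pi D_j),\qquad F'+D'_{j+1}=\Sigma_w\bigl(\Pi(F+D_j)\bigr).
\]
Once $w$ is fixed, the pairs $(F',D'_{j+1})$ and $(F'+D'_{j+1},D'_{j+1})$ are therefore the images of $(F,D_j)$ and $(F+D_j,D_j)$ under one map. This gives (i) for the indices $1,\ldots,R+1$. For the index $0$, note that $F'+1=\Sigma_w(\Pi F+1)$. Fixing the old tuple, we obtain $\dist(F',F'+1)\leq\eta$ from the choice of $\Sigma$.

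To verify (ii), take two outcomes of the new tuple, with shifts $w$ and $\widetilde w$. The product $D'_{R+1}$ involves only factors $U_u$ with $w\leq u<w+s$. If $w\neq\widetilde w$, then the two ranges are disjoint because $\Sigma$ has step $s$, and the greatest common divisor is $1$. If $w=\widetilde w$, then
\[
\gcd(D'_{R+1},\widetilde D'_{R+1})=\tau^w\bigl(\Pi\gcd(D_R,\widetilde D_R)\bigr),\qquad F'-\widetilde F'=\tau^w\bigl(\Pi(F-\widetilde F)\bigr),
\]
and the former divides the latter by the induction hypothesis.
\end{proof}

The cubes are built directly in the integers. For $J\subseteq[R]$, we write $q_J:=\prod_{j\in J}q_j$.

\begin{proposition}\label{prop:cube}
Let $R\in\N_0$ and $\eta>0$. There is a random tuple $(N,q_1,\ldots,q_R)$, where the $q_j>1$ are pairwise coprime $k$-th powers and $N$ is a positive multiple of $q_{[R]}$, such that
\begin{align}\label{eq:cube}
\dist\bigl((N,q_J),(N+q_J,q_J)\bigr)\leq\eta\qquad\text{for every $J\subseteq[R]$.}
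\end{align}
In particular, each $N/q_J$ is $\eta$-flat.
\end{proposition}

\begin{proof}
We again use induction on $R$, taking $N$ uniform on a long interval when $R=0$. Suppose $(N,q_1,\ldots,q_R)$ has been constructed with $\eta/3$ in place of $\eta$. Let $\Lambda$ be the set of values of $N$, and let $M$ be a common multiple of the values of $q_{[R]}$. Take $(m,q)$ from Lemma \ref{lem:dilation}, with error $\eta/3$, independently of the old tuple. Define
\[
N':=q(m+N),\qquad q_{R+1}:=q.
\]
Since $q\equiv1\Mod M$, it is coprime to $q_1,\ldots,q_R$. Since $q_{[R]}$ divides both $m$ and $N$, the product $q_{[R+1]}$ divides $N'$.

Let $J\subseteq[R]$. For the index set $J\cup\{R+1\}$, we must compare
\[
\bigl(q(m+N),\,qq_J\bigr)\qquad\text{and}\qquad\bigl(q(m+N+q_J),\,qq_J\bigr).
\]
On fixing $(m,q)$, the induction hypothesis bounds their distance by $\eta/3$.

For the index set $J$ itself, consider the four random pairs
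\[
(N',q_J),\qquad(qm+N,q_J),\qquad(qm+N+q_J,q_J),\qquad(N'+q_J,q_J).
\]
On fixing the old tuple, Lemma \ref{lem:dilation} shows that the first two are within $\eta/3$ of each other, and so are the last two. On fixing $(m,q)$, the induction hypothesis shows the same for the middle two. The triangle inequality now gives \eqref{eq:cube} for the new tuple.

The last assertion follows by applying the map $(v,d)\mapsto v/d$ to \eqref{eq:cube}.
\end{proof}

\section{Proof of Theorem \ref{thm:chain}: Chains}

From now on, $S$ satisfies \eqref{eq:syndetic}. We specialize Proposition \ref{prop:chain} to the integers, and select the chain by Szemer\'edi's theorem.

\begin{lemma}[Szemer\'edi's theorem]\label{lem:szemeredi}
For all $\delta>0$ and $\ell\in\N$, there is a $K=K(\delta,\ell)\in\N$ such that any $\delta K$ or more elements of a $K$-term arithmetic progression include an arithmetic progression with $\ell+1$ terms.
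\end{lemma}

\begin{proof}
See \cite{Sze}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $R:=K(1/(2L),\ell)-1$. Apply Proposition \ref{prop:chain} with $\eta:=L^{-2}$, imposing (a) or (b) according to the conclusion we want. Let $H$ be the largest $w$ for which $U_w$ occurs in a value of $D_R$. By Lemma \ref{lem:coprime} with $P(x)=x$, there are $x_0,y_0\in\N$ such that the integers $x_0+wy_0$ with $0\leq w\leq H$ are pairwise coprime and greater than $1$, and
\begin{align}\label{eq:large}
(1+Hy_0/x_0)^{kR}\leq1+\epsilon.
\end{align}

Write $f,e_j,d_j$ for the values of $F,E_j,D_j$ at $(x_0,y_0)$. Each $e_j$ is a $k$-th power greater than $1$. Consider the congruences
\[
z\equiv-f\Mod{d_R},
\]
one for each outcome. For any two outcomes, the coprimality of the integers $x_0+wy_0$ shows that $\gcd(d_R,\widetilde d_R)$ is the value of $\gcd(D_R,\widetilde D_R)$ at $(x_0,y_0)$. By Proposition \ref{prop:chain} (ii), it divides $f-\widetilde f$. The congruences are thus pairwise compatible, and so they have a common solution $z$. Take $z$ so large that $N:=z+f$ is always positive.

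Each $N/d_j$ is now a random positive integer. It is $L^{-2}$-flat, as we see by applying the map
\[
(G,D)\longmapsto\frac{z+G(x_0,y_0)}{D(x_0,y_0)}
\]
to Proposition \ref{prop:chain} (i). By Lemma \ref{lem:flat}, the expected number of $j\in\{0,\ldots,R\}$ with $N/d_j\in S$ is at least $(R+1)/(2L)$. Select an outcome attaining this bound. By Lemma \ref{lem:szemeredi}, these indices include a progression $j_i:=j_0-ig$, where $0\leq i\leq\ell$ and $g\geq1$. Put $n_i:=N/d_{j_i}\in S$. Then
\[
r_i=\frac{n_i}{n_{i-1}}=e_{j_i+1}\cdots e_{j_i+g}
\]
is a $k$-th power greater than $1$.

In case (a), every $r_i$ lies between $x_0^{kg}$ and $(x_0+Hy_0)^{kg}$, and $g\leq R$. Hence \eqref{eq:large} gives $\max_ir_i\leq(1+\epsilon)\min_ir_i$. In case (b), for $1\leq i<\ell$ the ratio $r_i$ divides $e_{j_i}$, which is one of the factors of $r_{i+1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:cube}: Cubes}

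Here the selection is made by a multidimensional form of Sperner's theorem.

\begin{lemma}[Boolean subcubes]\label{lem:sperner}
For all $\delta>0$ and $\ell\in\N$, there is an $R\in\N$ with the following property. If $\mathcal A$ is a family of at least $\delta2^R$ subsets of $[R]$, then there are pairwise disjoint sets $J_0,J_1,\ldots,J_\ell\subseteq[R]$, with $J_1,\ldots,J_\ell$ non-empty, such that
\[
J_0\cup\bigcup_{i\in I}J_i\in\mathcal A\qquad\text{for every $I\subseteq[\ell]$.}
\]
\end{lemma}

\begin{proof}
See \cite{GRS}, and also \cite[Section 2]{Pol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Take $R$ from Lemma \ref{lem:sperner} with $\delta:=1/(2L)$, and apply Proposition \ref{prop:cube} with $\eta:=L^{-2}$. By Lemma \ref{lem:flat}, the family
\[
\mathcal A:=\{J\subseteq[R]\,:\,N/q_J\in S\}
\]
has expected size at least $\delta2^R$. Select an outcome attaining this bound, and let $J_0,\ldots,J_\ell$ be given by Lemma \ref{lem:sperner}. Define $n,a_1,\ldots,a_\ell\in\N$ by
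\[
n:=\frac{N}{q_{J_0}q_{J_1}\cdots q_{J_\ell}},\qquad a_i^k:=q_{J_i}.
\]
The $a_i$ are pairwise coprime and at least $2$. For every $I\subseteq[\ell]$, we have
\[
n\prod_{i\in I}a_i^k=\frac N{q_J},\qquad\text{where }J:=J_0\cup\bigcup_{i\in[\ell]\setminus I}J_i\in\mathcal A,
\]
so this number lies in $S$.
\end{proof}

\section{Proof of Theorem \ref{thm:harmonic}: Harmonic progressions}

We combine Szemer\'edi's theorem with Lemma \ref{lem:collapse}.

\begin{proof}[Proof of Theorem \ref{thm:harmonic}]
Choose $u\in\N$ with $c:=P(u)>0$. The polynomial $Q(x):=P(u+cx)/c$ has integer coefficients and $Q(0)=1$, so it is admissible. Since
\[
\frac{N}{Q(a+ih)}=\frac{cN}{P(u+ca+ich)},
\]
the theorem for $Q$ implies the theorem for $P$. We may therefore assume that $P$ is admissible.

Let $K:=K(1/L,\ell)$. By Lemma \ref{lem:collapse}, some scheme $\Sigma=(W,T)$ collapses each of $0,P,2P,\ldots,(L-1)P$. Take $x_w$ and $t_w$ from Lemma \ref{lem:realize}. Every $t_w/P(x_w)$ is a positive integer. Hence, by \eqref{eq:syndetic} and the pigeonhole principle, there is a $j\in\{0,\ldots,L-1\}$ such that
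\begin{align}\label{eq:good}
\frac{t_w+jP(x_w)}{P(x_w)}\in S
\end{align}
for at least $|W|/L$ elements $w\in W$.

Since $\Sigma$ collapses $jP$, Lemma \ref{lem:realize} (c) shows that $W$ splits into $K$-term arithmetic progressions on each of which the numerator in \eqref{eq:good} is constant. One of them, on which the numerator equals $N$, say, has at least $K/L$ elements satisfying \eqref{eq:good}. By Lemma \ref{lem:szemeredi}, these include $w,w+g,\ldots,w+\ell g$ for some $w$ and some $g\geq1$. With $a:=x_w$ and $h:=gy_0$, we conclude that
\[
\frac{N}{P(a+ih)}\in S\qquad\text{for $0\leq i\leq\ell$.}
\]
These numbers are distinct by Lemma \ref{lem:realize} (a).
\end{proof}

\end{document}
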